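# Sharp cyclicity radii and zero counts for families of analytic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brudnyi's Cyclicity Theorem treats an analytic family of maximal multiplicity $N$ and domination constant $C$. In a disc of radius about $2^{-30N}/C$, it bounds the number of zeros by $N$ and compares them with the zeros of the Taylor polynomial. We find the optimal radius for each conclusion, for all $N$ and all $C\ge1$. The first radius is of order $1/(C(N+1))$, and the second is asymptotic to $8\sqrt{\pi N}/(3^{N+2}C)$. We also determine, up to a bounded factor, the least $C$ that permits any given number of zeros in a disc of any radius $r\le r_0<1$.

## 1. Introduction

For $f=\sum a_kz^k$ put $\|f\|=\sup_k|a_k|$. Let $\mathcal N_r(f)$ be the number of zeros of $f$ in $|z|\le r$, counted with multiplicity. Fix $N\ge0$, put $n=N+1$, and write
$$f=P+T,\qquad P=\sum_{j\le N}a_jz^j .$$
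The *Bernstein class* $\mathcal B(N,C)$ consists of the nonzero $f$ with $\|T\|\le C\|P\|$. This condition is also called Taylor domination. Set
$$Z(N,C,r)=\max\{\mathcal N_r(f): f\in\mathcal B(N,C)\}.$$

### Known results

Let $f_\lambda$ be a nonzero family of functions holomorphic in the unit disc, depending holomorphically on $\lambda$, with uniformly bounded Taylor coefficients. Let $K$ be a compact set of parameters. Let $N=\mu_f(K)$ be the maximal multiplicity of [Br]; at a point it equals the reduced Bautin index of Hauser, Risler and Teissier [HRT].

Brudnyi [Br, Theorems 1.2 and 1.4] proved that, for $\lambda$ in a small neighbourhood $O$ of $K$, all nonzero $f_\lambda$ lie in one class $\mathcal B(N,C)$. His Cyclicity Theorem says that for
$$r<(2^{30N+1}C+2)^{-1}$$
these functions satisfy
$$\mathcal N_{r/2}(P)\le \mathcal N_r(f)\le \mathcal N_{2r}(P), \tag{1}$$
and that one of them has $\mathcal N_r(f_\lambda)=N$.

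I know of no later improvement of the radius in (1). For the number of zeros, the best explicit general bounds I know are those of Roytwarf and Yomdin [RY]:

- $Z(N,C,r)\le N$ for $r<2^{-3N}/\max(C,2)$; see also [F, Lemma II.1.5].
- $Z(N,C,r)\le5N+5\log(C+2)$ for $r<1/4$, in the form used in [FGY, Theorem 2.3]. Remark 1.5 of [Br] gives $4N+\log_{5/4}(C+2)$.

### New results

For $1\le k\le n$ and $0<r<1$ define
$$\psi_k(r)=r\,[x^{k-1}]\,\frac{(1+x)^n}{(1-x)^{n-k}(1-r-rx)},\qquad \psi=\max_k\psi_k ,$$
where $[x^i]$ extracts a coefficient. Each $\psi_k(r)/r$ is positive and increasing, and $\psi_n(r)=(1-r)^{-n}-1$.

**Theorem A.** *Let $C\ge1$. Then $Z(N,C,r)=N$ if and only if*
$$r<R_0(N,C):=1-(1+1/C)^{-1/(N+1)}.$$

**Theorem B.** *Let $C\ge1$, and let $R_1(N,C)$ be the root of $C\psi(r)=1$. If $r<R_1$, then (1) holds for every $f\in\mathcal B(N,C)$. If $R_1<r<1$, it fails for some such $f$. As $N\to\infty$, uniformly in $C\ge1$,*
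$$R_1(N,C)\sim\frac{8\sqrt{\pi N}}{3^{N+2}\,C}.$$

**Theorem C.** *Fix $r_0<1$. For integers $m>N\ge0$ and $0<r\le r_0$, let $C_*$ be the least $C\ge1$ with $Z(N,C,r)\ge m$. Then*
$$\frac1{C_*}\asymp\sqrt{1+\frac1{mr}}\;\min_{0<\rho\le1}\ \rho^{-N-1/2}\Big(\frac{\rho+r}{1+r\rho}\Big)^{m+1},$$
*with implied constants depending only on $r_0$.*

**Corollary D.** *The following hold uniformly for $0<r\le r_0$ and $C\ge1$.*

*(i) If $rN\ge1$, then*
$$Z(N,C,r)=\frac{1+r}{1-r}N+O\big((1+\log C)(rN)^{1/3}\big).$$

*(ii) If $C\to\infty$ and $\log C=o(rN)$, then*
$$Z(N,C,r)=\frac{1+r}{1-r}\bigg(N+(1+o(1))\Big(\frac{9rN\log^2C}{4(1+r)^2}\Big)^{1/3}\bigg).$$

For example, at $r=1/4$ the true coefficient of $N$ is $5/3$.

**Corollary E (sharp Cyclicity Theorem).** *In Brudnyi's setting, with $C\ge1$:*

1. *Every nonzero $f_\lambda$, $\lambda\in O$, satisfies (1) for $r<R_1(N,C)$.*
2. *For $r<R_0(N,C)$, the maximum of $\mathcal N_r(f_\lambda)$ over these functions is exactly $N$.*
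3. *On larger discs, $\mathcal N_r(f_\lambda)\le Z(N,C,r)$, with $Z$ described by Theorem C and Corollary D.*

*Neither radius can be enlarged as a function of $N$ and $C$.*

The case $C<1$ is covered by the remark at the end of Section 2.

The main new results are Theorems B and C. Theorem A is elementary, and its upper bound can also be deduced from Ozaki's multivalence criterion [O].

For $N=0$ and fixed $r$, Theorem C is essentially known. The upper bound follows from Jensen's formula (cf. [BBBP]), and the lower bound is due to Szehr and Zarouf [SZ]. Our test function modifies theirs. The ratio $(1-r)/(1+r)$ and the cube-root scale are familiar from the coefficients of powers of one Blaschke factor [BFZ].

For general $N$ and fixed $r$, the classical device of dividing by a Blaschke product gives the upper bound up to a power of $m$. Theorem C removes this loss for arbitrary configurations of zeros and supplies a matching lower bound, uniformly in $N$, $m$ and $r$.

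## 2. The exact radii

In this section we normalize $\|P\|=1$, so that $\|T\|\le C$. Put $T_*=Cz^n/(1-z)$.

### 2.1. Interpolation

Let $1\le k\le n$, $l=n-k$, $0<s<1$ and $t>s$. Take
$$U=\prod_{i=1}^k(z-u_i),\quad |u_i|\le s,\qquad V=\prod_{i=1}^l(1-\eta_iz),\quad|\eta_i|\le1/t .$$
There is a unique polynomial $H[T]=Vq$ with $\deg q<k$ such that $U$ divides $T-H[T]$. Namely, $q$ is the remainder of $T/V$ modulo $U$.

Write $H_k^{s,t}$ for this polynomial when $T=T_*$, all $u_i=s$ and all $\eta_i=1/t$.

**Lemma 1.** *For every $C>0$:*

*(a) $\|H[T]\|\le\|H_k^{s,t}\|$.*

*(b) $|[z^N]H_k^{r,2r}|=C\psi_k(r)$.*

*(c) $|[z^j]H_k^{s,t}|\le e_{N-j}\,|[z^N]H_k^{s,t}|$, where $e_i$ is the $i$th elementary symmetric function of $k$ copies of $s$ and $l$ copies of $t$.*

*In particular, $\|H_k^{r,2r}\|=C\psi_k(r)$ whenever $(2n-k)r\le1$.*

*Proof.* (a) By Cramer's rule and the bialternant formula, for $p\ge k$ the coefficient of $z^j$ in the remainder of $z^p$ modulo $U$ is
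$$(-1)^{k-1-j}\,s_{(p-k+1,\,1^{k-1-j})}(u_1,\dots,u_k).$$
Here $s_{(\cdots)}$ is a Schur polynomial, so it has nonnegative coefficients.

The Taylor coefficients of $1/V$ are polynomials in $\eta$ with nonnegative coefficients, and so is $(-1)^i[z^i]V$. Hence, for $p\ge n$,
$$c_{p,j}:=(-1)^{k-1-j}[z^j]H[z^p]$$
is a power series in $(u,\eta)$ with nonnegative coefficients. Its modulus is therefore largest when $u_i=s$ and $\eta_i=1/t$.

The sign does not depend on $p$, so summing over $p$ proves (a). Termwise summation is valid because the remainder modulo $U$ is continuous under uniform convergence on a circle of radius between $s$ and $\min(1,t)$.

(b) Put $\omega=(z-s)^k(z-t)^l$. The coefficient $[z^N]H_k^{s,t}$ is the sum of the residues of $H_k^{s,t}/\omega$. This equals $\operatorname{res}_{z=s}T_*/\omega$. Substitute $s=r$, $t=2r$ and $z=r(1+x)$.

(c) When $u_i=s$ and $\eta_i=1/t$, uniqueness gives
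$$H[z^{p+1}]=zH[z^p]-\big([z^N]H[z^p]\big)\,\omega .$$
Comparing the coefficients of $z^{j+1}$ for $j<N$ yields
$$c_{p,j}+c_{p+1,j+1}=e_{N-j}\,c_{p,N}.$$
Drop the second term and sum over $p$.

The last assertion follows from $e_i\le e_1^i$. ∎

### 2.2. Proof of Theorem A

The function $z^N$ shows that $Z\ge N$. Note that $C\psi_n(R_0)=1$ and $nR_0\le\log(1+1/C)<1$.

Suppose $f$ has $n$ zeros in $|z|\le r<R_0$. Use them as the $u_i$, with $k=n$. Then $P=-H[T]$, and Lemma 1 gives $1\le C\psi_n(r)<1$, a contradiction.

For $r=R_0$, the function $T_*-H_n^{r,2r}$ belongs to $\mathcal B(N,C)$ and has an $n$-fold zero at $r$. ∎

### 2.3. An extreme-point argument

For the left inequality in (1) we want to interpolate at zeros of $f$ outside a disc. Such zeros need not exist. The next lemma produces them for an extremal function.

**Lemma 2.** *Let $T\not\equiv0$, $1\le k\le N$ and $s<t<1$, and fix $U$ as above. Let $\mathcal F$ be the set of polynomials $Q$ of degree at most $N$, divisible by $U$, such that $Q+T$ has fewer than $k$ zeros in $|z|<t$.*

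*If $\mathcal F\ne\emptyset$, then $\|\cdot\|$ attains its maximum on $\mathcal F$ at a polynomial $P_*$ such that $P_*+T$ has at least $l=n-k$ zeros on $|z|=t$.*

*Proof.* No function $Q+T$ vanishes identically, so $\mathcal F$ is closed by Hurwitz's theorem.

The set is also bounded. Otherwise some sequence $(Q_\nu+T)/\|Q_\nu\|$ would converge to a nonzero polynomial divisible by $U$. This limit has at least $k$ zeros in $|z|<t$, contradicting Hurwitz's theorem.

Among the maximizers of $\|\cdot\|$ on $\mathcal F$, choose $P_*$ with the largest Euclidean norm of coefficients. Let $W$ be the monic polynomial whose zeros are those of $P_*+T$ on $|z|=t$.

Suppose $\deg W<l$. Then $\deg UW\le N$. Rouché's theorem, applied to $(P_*+T)/W\pm\varepsilon U$, shows that $P_*\pm\varepsilon UW\in\mathcal F$ for small $\varepsilon>0$. By convexity of the norm, both are maximizers. One of them has larger Euclidean norm than $P_*$, a contradiction. ∎

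### 2.4. Proof of Theorem B

Put $A_n=\max_k[x^{k-1}](1+x)^n(1-x)^{k-n}$. Then $\psi(r)\ge A_nr/(1-r)$, so
$$R_1\le 1/(CA_n+1). \tag{2}$$
We have $A_1=1$, $A_2=2$ and $A_3=4$. For $n\ge4$, taking $k=n-1$ gives $A_n\ge2^n-n-1\ge3n-1$.

Thus $(2n-1)R_1\le1$ in all cases. By Lemma 1,
$$\|H_k^{r,2r}\|=C\psi_k(r)<1\qquad(r<R_1,\ 1\le k\le n). \tag{3}$$

**The right inequality.** Suppose it fails for some $r<R_1$, and put $k=\mathcal N_{2r}(P)+1\le n$. Form $U$ from $k$ zeros of $f$ in $|z|\le r$.

The polynomial $P$ has at most $l=n-k$ zeros in $|z|>2r$. Let the $\eta_i$ be their reciprocals, padded with zeros to length $l$. Then $P=Vq$ with $\deg q=k-1$, and $U$ divides $P+T$. Hence $P=-H[T]$. Lemma 1(a) and (3) give $\|P\|<1$, a contradiction.

**The left inequality.** Suppose it fails for some $r<R_1$, and put $k=\mathcal N_{r/2}(P)$. Then $1\le k\le N$ and $T\not\equiv0$. Form $U$ from the zeros of $P$ in $|z|\le r/2$.

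Apply Lemma 2 with $s=r/2$ and $t=r$. Since $P\in\mathcal F$, we obtain $P_*$ with $\|P_*\|\ge1$. Form $V$ from $l$ zeros of $P_*+T$ on $|z|=r$, and let $I$ be the remainder of $T$ modulo $UV$. Then
$$P_*=H[T]-I,$$
because both sides have degree at most $N$, are $0$ modulo $U$, and are $-T$ modulo $V$.

Apply Lemma 1(a) to $H[T]$, and apply it with $n$ in place of $k$ to $I$. With (3), this gives
$$1\le\|P_*\|\le C\psi_k(r/2)+C\psi_n(r). \tag{4}$$
We obtain a contradiction in each of the possible cases.

*Case $n\ge4$.* We have $C\psi_k(r/2)\le C\psi_k(r)/2<1/2$. By (2) and $A_n\ge3n-1$,
$$C\psi_n(r)\le\frac{Cnr}{1-nr}<\frac{Cn}{CA_n+1-n}\le\frac12 .$$
This contradicts (4).

*Case $n\in\{2,3\}$, $k=N$.* Here $P_*=-T(v)U/U(v)$ for some $v$ with $|v|=r$. Since $\|U\|=1$, $|U(v)|\ge(r/2)^N$ and $2^N=A_n$, we get $\|P_*\|\le CA_nr/(1-r)<1$.

*Case $n=3$, $k=1$.* Put $\xi=r/(1-r)$. Then $\psi_2(r)=4\xi+\xi^2<1$, so $\xi<0.24$. In this range $2\xi+\xi^2+1/(2+\xi)<1$. Therefore
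$$\psi_1(r/2)+\psi_3(r)=\frac{\xi}{2+\xi}+3\xi+3\xi^2+\xi^3<\psi_2(r),$$
which contradicts (3) and (4).

**Sharpness.** Let $R_1<r<1$, and choose $k$ with $C\psi_k(r)>1$. By continuity, $\|H_k^{r,t}\|>1$ for some $t>2r$. Then $f=T_*-H_k^{r,t}$ lies in $\mathcal B(N,C)$ and has $\mathcal N_r(f)\ge k$. Its Taylor polynomial is divisible by $(z-t)^{n-k}$, so $\mathcal N_{2r}(P)\le k-1$.

**Asymptotics.** The substitution $x=y/(1+y)$ gives
$$\frac{\psi_k(r)}r=\frac1{2\pi i}\oint\frac{(1+2y)^n}{y^k}\,h(y)\,dy,\qquad h(y)=\frac1{(1+y)(1-r+(1-2r)y)} .$$
For $r\le1/4$, integrate over the boundary of $\{|y|\le1,\ \operatorname{Re}y\ge-4/5\}$. On this contour $h(y)=h(1)+O(|y-1|)$.

On the chord, $|1+2y|^2\le9/5$ and $|y|\ge4/5$, so $|1+2y|^n|y|^{-k}\le2^n$. On the arc, $|1+2e^{i\phi}|\le3e^{-c\phi^2}$. Hence, uniformly in $k$ and $r\le1/4$,
$$\frac{\psi_k(r)}r=\frac1{4-6r}\binom n{k-1}2^{k-1}+O(3^n/n).$$
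Stirling's formula gives $\max_i\binom ni2^i\sim3^{n+1}/(2\sqrt{\pi n})$. By (2), $R_1\to0$ uniformly in $C\ge1$. The stated asymptotic follows. ∎

**Remark (all $C>0$).** Let $\Psi(r)=\max_k\|H_k^{r,2r}\|$. For $s=r$ and $t=2r$, the quantity $c_{p,j}$ is a nonnegative multiple of $r^{p-j}$. So $\Psi(r)/r$ is nondecreasing.

The proof above shows that (1) holds if $\Psi(r)+\Psi(r/2)<1$, in particular if $\Psi(r)<2/3$. It also shows that (1) can fail if $\Psi(r)>1$. This determines the optimal radius within a factor $3/2$ for every $C>0$.

For $r\le1/2$, Cauchy's estimate on $|x|=1/2$ gives $\psi(r)\le2\cdot3^nr$, and Lemma 1(c) gives $\Psi(r)\le2^nC\psi(r)$. Thus (1) holds for $r<\min\{1/2,\ (3\cdot6^nC)^{-1}\}$. This exceeds Brudnyi's radius for all $C>0$ and $N\ge1$.

## 3. Proof of Theorem C

From now on, implied constants and the positive constants $c$ depend only on $r_0$. Angles lie in $[-\pi,\pi]$. Put
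$$M=mr,\qquad\alpha=\frac{1-r}{1+r},\qquad\beta(z)=\frac{z+r}{1+rz},\qquad E=\min_{0<\rho\le1}\rho^{-N-1/2}\beta(\rho)^{m+1}.$$

For $C\ge1$, the condition $f\in\mathcal B(N,C)$ means $\|f\|\le C\|P\|$. Hence
$$1/C_*=\Lambda(N,m):=\max\{\|P\|:\ 0<\|f\|\le1,\ \mathcal N_r(f)\ge m\}.$$
The maximum exists by the theorems of Montel and Hurwitz. Clearly $\Lambda\le1$, and $\Lambda$ is nondecreasing in $N$. We must show that $\Lambda\asymp\sqrt{1+1/M}\,E$.

### 3.1. Preliminaries

For $0<\rho\le1$ write
$$\delta=1-\rho,\qquad \kappa=\rho/\beta(\rho)^2\asymp\rho/(\rho+r)^2 .$$
Let
$$\chi(z)=\frac{z\beta'(z)}{\beta(z)}=\frac z{z+r}-\frac{rz}{1+rz}.$$
Direct calculation gives
$$\chi(\rho)=\frac{(1-r^2)\rho}{(\rho+r)(1+r\rho)},\qquad \alpha-\chi(\rho)=\frac{\alpha r\delta^2}{(\rho+r)(1+r\rho)},\qquad \rho\chi'(\rho)\asymp r\kappa\delta . \tag{5}$$
In particular, $\chi$ increases from $0$ to $\alpha$ on $[0,1]$. Also
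$$\log\frac1E=\max_{x\ge0}\int_0^x\Big((m+1)\chi(e^{-y})-N-\tfrac12\Big)\,dy. \tag{6}$$

Put $\Delta=\alpha(m+1)-N-\frac12$. If $\Delta\le0$, the minimizer in $E$ is $\rho=1$, and $E=1$. Otherwise the minimizer satisfies
$$(m+1)\chi(\rho)=N+\tfrac12,\qquad\Delta\asymp M\delta^2/(\rho+r). \tag{7}$$
At the minimizer we have $\rho^{-N}\beta(\rho)^m=E\sqrt\kappa$. Moreover, by (6) and (7),
$$0\le\log(1/E)\lesssim M\delta^3\qquad\text{if }\rho\ge1/2. \tag{8}$$

The next lemma controls an arbitrary configuration of zeros through its centre of mass.

**Lemma 3.** *Let $B=\prod_{i=1}^m(z+b_i)/(1+\bar b_iz)$, where $|b_i|\le r$ and $\sum b_i=mb\ge0$. Put $D_0=m(r-b)\in[0,M]$.*

*(a) For every $0<\rho<1$,*
$$|B(\rho e^{i\phi})|\le\beta(\rho)^m\exp\big(-c\kappa\delta(D_0+M\phi^2)\big).$$

*(b) For $0<\delta\le1$ put*
$$w(z)=\Big(\frac{\delta}{1+\delta-z}\Big)^4,\qquad X=(1+\delta D_0+M\delta^3)^{1/2},\qquad k_0=\lfloor\alpha m\rfloor .$$
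*Then each of the functions $F(\phi)=w(e^{i\phi})\big(B(e^{i\phi})e^{-ik_0\phi}\big)^{\pm1}$ satisfies*
$$\|F\|_{L^2}^2\asymp\delta,\qquad\|F'\|_{L^1}\lesssim X^2,\qquad\sum_k|\hat F(k)|\lesssim X .$$

*Proof.* Put $x_i=\operatorname{Re}(\bar b_ie^{i\phi})$. Then
$$\sum_i(r-x_i)=m(r-b\cos\phi)\asymp D_0+M\phi^2. \tag{9}$$
For the lower bound in (9), note that $r-b\cos\phi$ is at least $r-b$ and at least $r(1-\cos\phi)/2$.

(a) At $z=\rho e^{i\phi}$,
$$1-\Big|\frac{z+b_i}{1+\bar b_iz}\Big|^2\ge\frac{(1-\rho^2)(1-r^2)}{1+2\rho x_i+\rho^2r^2}\ge1-\beta(\rho)^2+c\rho\delta(r-x_i).$$
So the squared modulus of the $i$th factor is at most $\beta(\rho)^2e^{-c\kappa\delta(r-x_i)}$. Multiply over $i$ and use (9).

(b) On the unit circle, the argument of the $i$th factor has derivative $p(|b_i|,x_i)$, where
$$p(y,x)=\frac{1-y^2}{1+2x+y^2}.$$
This function is Lipschitz on the triangle $|x|\le y\le r_0$, and $p(r,r)=\alpha$. Since $x_i\le|b_i|\le r$, we get $|p(|b_i|,x_i)-\alpha|\lesssim r-x_i$.

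Together with (9) and $|w'/w|\le4/\delta$, this gives
$$|F|\asymp(1+|\phi|/\delta)^{-4},\qquad|F'|\lesssim(\delta^{-1}+D_0+M\phi^2)\,|F|.$$
Integration gives the first two claims, and also $\|F'\|_{L^2}\lesssim\delta^{-1/2}X^2$.

Finally, use the Carlson–Beurling argument. Splitting the sum at $|k|=J\ge1$ and applying Cauchy–Schwarz gives
$$\sum|\hat F(k)|\lesssim J^{1/2}\|F\|_{L^2}+J^{-1/2}\|F'\|_{L^2}.$$
Take $J=X^2/\delta$. ∎

In the rest of this section, $\rho$ is the minimizer in $E$.

### 3.2. The upper bound

If $\rho>1/2$ and $M\delta^3<1$, then (8) gives $\Lambda\le1\lesssim E$. Assume that this is not the case. In particular $\delta>0$.

Let $\|f\|\le1$, and let $-b_1,\dots,-b_m$ be zeros of $f$ in $|z|\le r$. After rotating $z$, we may assume $\sum b_i\ge0$.

The function $G=wf/B$ is holomorphic in the unit disc. By Lemma 3(b), the Laurent coefficients of $w/B$ in $r<|z|<1+\delta$ have absolute sum $O(X)$. Multiplying Laurent series gives $\|G\|\lesssim X$. Hence $|G|\lesssim X/\delta$ on $|z|=\rho$.

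Apply Cauchy's formula to $f=BG/w$ on this circle, and use Lemma 3(a). For $j\le N$ we obtain
$$|a_j|\lesssim E\sqrt\kappa\;\frac X\delta\,e^{-c\kappa\delta D_0}\int_{-\pi}^\pi e^{-cM\kappa\delta\phi^2}\Big(1+\frac{|\phi|}\delta\Big)^4d\phi. \tag{10}$$

If $\rho\le1/2$, then $\delta\asymp1$, $X\lesssim\sqrt{1+M}$, and the integral is $O((M\kappa)^{-1/2})$. Thus $|a_j|\lesssim\sqrt{1+1/M}\,E$.

If $\rho>1/2$ and $M\delta^3\ge1$, then $\kappa\asymp1$ and $Xe^{-c\kappa\delta D_0}\lesssim\sqrt{M\delta^3}$. Since $1/\delta\le\sqrt{M\delta}$, the integral is $O((M\delta)^{-1/2})$. Thus (10) gives $|a_j|\lesssim E$.

### 3.3. The lower bound

When $\delta>0$, consider the test function
$$f=g\beta^m=\sum a_kz^k,\qquad g(z)=\frac{1-z^2}{1+\delta-z}.$$
It has an $m$-fold zero at $-r$. On the closed unit disc, $|g|\le2$ and $|g'|\le4/|1+\delta-z|$. Also $g(\rho)=(1+\rho)/2\ge1/2$.

We first show that
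$$\|f\|\lesssim\min\{1,(M\delta)^{-1/2}\}. \tag{11}$$
The bound $\|f\|\le2$ is immediate. For the other bound, write $\beta(e^{i\phi})=e^{i\vartheta(\phi)}$. Then $|\vartheta''|\asymp r|\sin\phi|$, and
$$2\pi a_k=\int_{-\pi}^{\pi} g(e^{i\phi})\,e^{i(m\vartheta(\phi)-k\phi)}\,d\phi .$$

Van der Corput's lemma [S, Ch. VIII, §1.2] states that, on an interval where a real phase satisfies $|\Phi''|\ge\lambda>0$,
$$\Big|\int ue^{i\Phi}\Big|\lesssim\lambda^{-1/2}\Big(\sup|u|+\int|u'|\Big).$$
Apply it on dyadic intervals, with $h=\pi/4,\pi/8,\dots$. The set $h\le|\phi|\le2h$ contributes $O\big((Mh)^{-1/2}h/(\delta+h)\big)$. The set $h\le\pi-|\phi|\le2h$ contributes $O\big((Mh)^{-1/2}h\big)$. Summing over $h$ proves (11).

Put $Q=M\kappa\delta^3$. We distinguish four cases, choosing a large constant $Q_0$ first and a large constant $M_0$ afterwards.

**Case 1: $Q\ge Q_0$.** Let $\sigma^2=m\rho\chi'(\rho)\asymp M\kappa\delta$. Cauchy's formula gives
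$$a_N=\frac{E\sqrt\kappa}{2\pi}\int_{-\pi}^\pi g(\rho e^{i\phi})\Big(\frac{\beta(\rho e^{i\phi})}{\beta(\rho)}\Big)^me^{-iN\phi}\,d\phi .$$
For $|z|=\rho$ and $\operatorname{Re}z\ge0$,
$$\Big(z\frac d{dz}\Big)^2\chi=\frac{rz(r-z)}{(z+r)^3}-\frac{rz(1-rz)}{(1+rz)^3}=O(r\kappa).$$
So (7) and Taylor's formula give, for $|\phi|\le\pi/2$,
$$m\log\frac{\beta(\rho e^{i\phi})}{\beta(\rho)}-iN\phi=i\big(\tfrac12-\chi(\rho)\big)\phi-\tfrac12\sigma^2\phi^2+O(M\kappa|\phi|^3).$$

Substitute $\phi=u/\sigma$. The quantities $1/\sigma$, $1/(\delta\sigma)$ and $M\kappa/\sigma^3$ are all $O(Q^{-1/2})$. Hence, on bounded $u$-intervals, the integrand equals $g(\rho)e^{-u^2/2}+O(Q^{-1/2})$. By Lemma 3(a), its modulus is everywhere at most $2e^{-cu^2}$.

The integral over $\phi$ is therefore $(g(\rho)\sqrt{2\pi}+o(1))/\sigma$ as $Q\to\infty$, uniformly in the other parameters. For large $Q_0$ we get $|a_N|\gtrsim E(M\delta)^{-1/2}$. With (11), this yields
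$$\Lambda\gtrsim E\max\{1,M^{-1/2}\},$$
as required.

**Case 2: $Q<Q_0$, $M>M_0$, $\rho>1/2$.** Here $M\delta^3\lesssim1$. So $\Delta\le\Gamma M^{1/3}$ for every sufficiently large constant $\Gamma$.

Choose an integer $N'\le N$ whose value of $\Delta$ lies in $[\Gamma M^{1/3},\Gamma M^{1/3}+1)$. Use primes for the quantities attached to $(N',m)$. If $M_0$ is large in terms of $\Gamma$, then $N'\ge0$, and (7) gives $\rho'>1/2$ and
$$Q'\asymp M\delta'^3\asymp\Gamma^{3/2}.$$
Fix $\Gamma$ so that $Q'\ge Q_0$. Case 1 and (8) now give
$$\Lambda(N,m)\ge\Lambda(N',m)\gtrsim E'\gtrsim1\ge E .$$

**Case 3: $Q<Q_0$, $M>M_0$, $\rho\le1/2$.** Here $M\kappa<8Q_0$. If $\rho\ge r$, then $\kappa\ge1/2$, which is impossible when $M_0\ge16Q_0$. So $\rho<r$, and (5) and (7) give
$$N+\tfrac12\asymp m\rho/r\asymp M\kappa\lesssim1 .$$
Thus $N$ is bounded and $\rho\asymp r/m$. Consequently $E\lesssim r^m(m/r)^N\sqrt M$.

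On $|z|\le1$ we have
$$r^{-m}f(rz/m)=\tfrac12e^{(1-r^2)z}+O(1/m).$$
Since $m>M_0$ and $N$ is bounded, this gives $|a_N|\gtrsim r^m(m/r)^N$ for large $M_0$. By (11), $\Lambda\gtrsim E$.

**Case 4: $M\le M_0$.** Use instead the test function $(z+r)^m$, whose coefficients are at most $e^M$. With $d=m-N$, it gives $\Lambda\gtrsim\binom mdr^d$. It remains to show that $E\lesssim\sqrt M\binom mdr^d$.

Let $\rho_1=r(N+\frac12)/(d+\frac12)$. If $\rho_1>1$, then $M>d\ge1$, and $\binom mdr^d\ge(M/d)^d\ge1\ge E$.

If $\rho_1\le1$, use Stirling's formula in the form $k!\asymp(k+\frac12)^{k+1/2}e^{-k}$, valid for all $k\ge0$. It gives
$$E\le\rho_1^{-N-1/2}(\rho_1+r)^{m+1}=\frac{r^{d+1/2}(m+1)^{m+1}}{(N+\frac12)^{N+1/2}(d+\frac12)^{d+1/2}}\asymp\sqrt M\binom mdr^d .$$

This proves Theorem C. ∎

## 4. Proofs of the corollaries

**Corollary D(i), upper bound.** Suppose $Z(N,C,r)\ge m>N$. Then $M\ge1$, so Theorem C gives $\log(1/E)\le\log C+O(1)$. Taking $x=(rN)^{-1/3}\le1$ in (6), we get
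$$(m+1)\chi(e^{-x})\le N+\tfrac12+\frac{\log C+O(1)}x .$$
The upper bound follows because
$$\frac1{\chi(e^{-x})}=\frac{1+r^2+2r\cosh x}{1-r^2}=\frac1\alpha+O(rx^2).$$

**Corollary D(i), lower bound.** Let $M\ge1$, and apply Lemma 3(b) with $B=\beta^m$ and $\delta=M^{-1/3}$. Then $X\asymp1$. The coefficients of $f=w\beta^m$ therefore satisfy
$$\|f\|\le1,\qquad \sum|a_k|^2\asymp\delta,\qquad|k-k_0|\,|a_k|\lesssim1 .$$
It follows that
$$\delta\lesssim\sum_k\min\{\|f\|,|k-k_0|^{-1}\}^2\lesssim\|f\|.$$
So a coefficient of largest modulus has index at most $\alpha m+c_1M^{1/3}$, where $c_1$ depends only on $r_0$.

Now take $m=\lfloor(N-c_1(rN/\alpha)^{1/3})/\alpha\rfloor$. If $m\le N$, then $Z\ge m$ trivially. Otherwise $M\ge1$ and $\alpha m+c_1M^{1/3}\le N$. Then $f\in\mathcal B(N,1)$, and again $Z\ge m$.

**Corollary D(ii).** Put $\gamma=r/(1+r)^2$. By (5),
$$\alpha-\chi(e^{-y})=\alpha\gamma y^2(1+O(y))\qquad(y\to0).$$
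If $rN\to\infty$ and $0<\Delta=o(rN)$, then $\alpha(m+1)\sim N$, and (6) gives
$$\log(1/E)\sim\tfrac23\,\Delta^{3/2}(\gamma N)^{-1/2}.$$
Also $\log C_*=\log(1/E)+O(1)$ when $m>N$, by Theorem C.

The number $\Delta_*=(\frac94\gamma N\log^2C)^{1/3}$ tends to infinity and is $o(rN)$. Fix $0<\varepsilon<1$, and choose integers $m_\pm$ with $\Delta=(1\pm\varepsilon)\Delta_*+O(1)$. Eventually $m_\pm>N$ and $C_*(m_-)<C<C_*(m_+)$. Hence $m_-\le Z<m_+$. Let $\varepsilon\to0$. ∎

**Corollary E.** Statements 1 and 3, and the upper bound in statement 2, follow directly from Theorems A–C. By [Br, Theorem 1.4(2)], some $f_\lambda$ has $N$ zeros in any prescribed small disc about $0$. This gives equality in statement 2.

For optimality, let $f=P+T\in\mathcal B(N,C)$ be any of our extremal functions, normalized by $\|P\|=1$. Consider the family
$$f_\lambda=\sum_{j\le N}\lambda_jz^j+T,\qquad K=\{\lambda\in\mathbb C^{N+1}:\max_j|\lambda_j|=1\}.$$
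No member over $K$ vanishes identically, and the largest order of vanishing at $0$ is $N$. So $\mu_f(K)=N$. The family contains $f$, and it lies in $\mathcal B(N,C+\varepsilon)$ over a sufficiently small neighbourhood of $K$. Since $R_0$ and $R_1$ are continuous in $C$, neither can be enlarged. ∎
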